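# Exact Control of a Continuum by a Single Individual

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single individual, such as a piper, a dog or a predator, acts on a crowd whose density solves a scalar conservation law in several space dimensions. We prove that this individual can drive the crowd *exactly*, in finite time, from any regular density to any other one with the same mass and an isotopic support. For radial interactions and shock free evolutions, this holds if and only if the interaction kernel is not smooth at the origin. A generic target can then be reached only along a path that meets a dense set of characteristics. We also show that no finite number of individuals can disconnect the support of a crowd.

## 1 Introduction

A dog occupies one point, while a flock has infinitely many degrees of freedom. How much of the flock's shape can the dog decide? Colombo and Lécureux-Mercier [8] introduced a framework in which this question can be posed, and proved its well posedness. In their examples with one individual, located at $p(t)$, the density $\rho$ of the continuum solves

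$$
\partial_t\rho+\operatorname{div}\Big(\rho\,v(\rho)\,\big[W(x)+\alpha\,V(x-p(t))\big]\Big)=0,\qquad (t,x)\in[0,T]\times\mathbb R^N. \tag{1.1}
$$

Here $v$ accounts for congestion, $W$ is the spontaneous drift of the crowd, $V$ is the attraction or repulsion exerted by the individual and $\alpha>0$ is its strength. Three problems are raised in [8]: to lead a population out of a region, to confine it, and to split its support. Each of them asks which densities can be reached by choosing the path $p$.

The available results concern confinement or approximation. For the related set valued model, Colombo and Pogodaev [9, 10] gave positive and negative confinement criteria, which Pogodaev [19] linked to conservation laws. Bressan and Zhang [5] and Bressan, Mazzola and Nguyen [4] obtained approximate steering of sets. One particle approximately steers finitely many others in [17], and a whole density of leaders stabilizes a density of followers in [16]. Exact results are known when the control is itself a function of space, as in Agrachev and Caponigro [1] and in Duprez, Morancey and Rossi [11]. For controls depending on time only, compactness often rules out exact controllability, as shown by Ball, Marsden and Slemrod [2]. To our knowledge, no exact controllability result was known for a continuum driven by finitely many individuals.

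We prove that **one individual suffices**. Assume that $V$ has a singularity of finite order, as does the kernel $e^{-|x|}x$ used in [7, 8]. Among smooth densities that vanish linearly at the boundary of their support, the only invariants of shock free evolutions are then the mass and the isotopy class of the support (Theorem 2.3). The time can be prescribed if $\alpha$ is large, and $\alpha$ can be prescribed if $W=0$ and the time is large.

As in [4, 5], the position of the individual is the control and its speed is not constrained. The path we construct is bounded and continuous before the final time, but very irregular. Theorem 2.5 shows that, for shock free evolutions, neither this irregularity nor the singularity of $V$ can be dispensed with. Finally, Theorem 2.7 answers the splitting question of [8] in the negative, for all entropy solutions.

The proof rests on two competing effects. Since $V$ is singular, a *distribution* of individuals can produce every gradient field that is small in a norm of finite order. It can therefore cancel any small smooth error in a short time. A single individual imitates a distribution by chattering [21], but this leaves an error as rough as $V$, which cannot be cancelled in that way. We let the individual chatter at infinitely many scales, so that the error is small in $\mathbf C^\infty$. This error is cancelled on a shorter time interval, up to a smaller one, and so on. The idea that irregular paths smooth the flow of a rough vector field is due to Catellier and Gubinelli [6]; see also [13, 14]. The elementary version that we need is proved below.

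Section 2 states the results, Section 3 applies them to the three examples of [8], and Section 4 contains the proofs.

## 2 Notation and Analytical Results

Balls are closed. A *domain* is the closure of a bounded connected open subset of $\mathbb R^N$ with smooth boundary. The space $\mathbf C^\infty(D)$ carries its usual Fréchet topology. A *defining function* of a domain $D$ is a $\sigma\in\mathbf C^\infty(D)$ that is positive in the interior and satisfies $\sigma=0$, $\nabla\sigma\ne0$ on $\partial D$. It is extended by $0$ outside $D$.

For an orientation preserving embedding $\Phi$ of $D$, set $\Phi_\#\sigma=(\sigma/\det\nabla\Phi)\circ\Phi^{-1}$. Two domains are *isotopic* if $D_1=\Theta_1(D_0)$ for a smooth family $\Theta_s$ of diffeomorphisms of $\mathbb R^N$ with $\Theta_0=\mathrm{id}$. A *path* is a bounded measurable map from a time interval to $\mathbb R^N$.

**Motion of the continuum.** Fix a maximal density $R>0$ and write $g(\rho)=\rho\,v(\rho)$. We assume:

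**(v)** $v\in\mathbf C^\infty([0,R])$, $v>0$ on $[0,R[$ and $v(R)=0$.

**(W)** $W\in\mathbf C^\infty(\mathbb R^N;\mathbb R^N)$ is bounded together with all its derivatives.

**Action of the individual.** We assume:

**(V)** $V=\nabla U$, where

- **(V.1)** $U\in\mathbf W^{3,\infty}(\mathbb R^N)$ is smooth outside the origin, and $U$ and all its derivatives decay at infinity faster than any power;
- **(V.2)** there are $m\in\mathbb N$ and $L>0$ such that $|\hat U(\xi)|\ge|\xi|^{-m}$ for $|\xi|\ge L$.

Equation (1.1) is a particular case of

$$
\partial_t\rho+\operatorname{div}\big(g(\rho)\,w(t,x)\big)=0. \tag{2.1}
$$

**Definition 2.1.** A *Kružkov solution* to (2.1) is a map $\rho\in\mathbf C^0([0,T];\mathbf L^1(\mathbb R^N;[0,R]))$ such that, for all $k\in[0,R]$,

$$
\partial_t|\rho-k|+\operatorname{div}\big(\operatorname{sgn}(\rho-k)(g(\rho)-g(k))\,w\big)+\operatorname{sgn}(\rho-k)\,g(k)\operatorname{div}w\le0
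$$

in the sense of distributions. It is *shock free* if it is Lipschitz on $[0,T]\times\mathbb R^N$.

An integrable Lipschitz weak solution with values in $[0,R]$ is a Kružkov solution. For uniqueness we refer to [15] and, for fluxes that are only continuous in time, to [8].

**Definition 2.2.** A *regular profile* is a defining function $\rho$ of some domain, with $\rho<R$. A *deformation* is a family of regular profiles $\rho^s=(\Phi_s)_\#\sigma_s$, with $s$ in a compact interval. Here $\Phi_s$ is a smooth family of orientation preserving diffeomorphisms of $\mathbb R^N$, and $\sigma_s$ is a smooth family of defining functions of a fixed domain, with $\int\sigma_s$ constant.

**Theorem 2.3.** *Let (v), (W) and (V) hold. For two regular profiles $\rho_0,\rho_1$, the following are equivalent.*

1. *They have the same mass and isotopic supports.*
2. *For some $T$, $\alpha$ and path $p$, equation (1.1) has a shock free solution with $\rho(0)=\rho_0$ and $\rho(T)=\rho_1$.*
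3. *For every $T>0$ there is $\alpha_0$ such that, for every $\alpha\ge\alpha_0$, such a solution exists for a path continuous on $[0,T[$.*

*If $W=0$ and these conditions hold, then for every $\alpha>0$ such a solution exists for all sufficiently large $T$.*

The intermediate states can also be prescribed, up to an arbitrarily small error. Let $\mathbf d(\rho,\rho')$ be the sum of $\|\rho-\rho'\|_{\mathbf L^\infty}$ and of the Hausdorff distance between the supports.

**Theorem 2.4.** *Let (v), (W) and (V) hold. Fix $T>0$ and a deformation $\rho^s$, $s\in[0,1]$. There is $\alpha_0$ with the following property. For all $\alpha\ge\alpha_0$ and $\varepsilon>0$ there are a path $p$, continuous on $[0,T[$, and a shock free solution to (1.1) such that*

$$
\rho(0)=\rho^0,\qquad\rho(T)=\rho^1,\qquad\mathbf d\big(\rho(t),\rho^{t/T}\big)\le\varepsilon\quad\text{for all }t\in[0,T].
$$

To show that these statements are sharp, we use the characteristic system of (2.1) with datum $\rho_*$ at time $t_0$:

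$$
\partial_tX=g'(r)\,w(t,X),\qquad\partial_tr=-g(r)\operatorname{div}w(t,X),\qquad(X,r)(t_0,a)=(a,\rho_*(a)). \tag{2.2}
$$

**Theorem 2.5.** *Let (v), (W) and (V.1) hold. Fix a regular profile $\rho_0$ and a domain $D$. Let $\mathcal P\subset\mathbf C^\infty(D)$ be the set of regular profiles with support $D$ and the same mass as $\rho_0$. There is a residual subset $\mathcal G$ of $\mathcal P$ with the following property. If a shock free solution to (1.1) leads from $\rho_0$ to an element of $\mathcal G$, for some $T$, $\alpha$ and $p$, then:*

1. *$V$ is not of class $\mathbf C^\infty$;*
2. *the closure of $\Gamma=\{a:X(t,a)=p(t)\text{ for some }t\}$ contains $\operatorname{spt}\rho_0$. In particular, if $N\ge2$, the path has infinite length.*

For radial kernels this gives a dichotomy.

**Corollary 2.6.** *Let (v) and (W) hold. Let $V(x)=\psi(|x|)\,x$, where $\psi\in\mathbf C^\infty([0,+\infty[)$ decays with all its derivatives faster than any power. The following are equivalent.*

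1. *Any two regular profiles with the same mass and isotopic supports are joined by a shock free solution to (1.1), for suitable $T$, $\alpha$ and $p$.*
2. *$V$ is not of class $\mathbf C^\infty$.*
3. *Some derivative of odd order of $\psi$ does not vanish at $0$.*

*In this case (V) holds.*

We do not know whether shocks allow a smooth kernel, or a path of finite length, to reach all regular profiles. They certainly do not help to split the support. The next result covers any number of individuals and discontinuous data. Supports are essential supports.

**Theorem 2.7.** *Let (v) hold, let $w\in\mathbf L^\infty(]0,T[;\mathbf W^{1,\infty})$, and let $\Psi_t$ be the flow of $v(0)\,w$. Let $\rho$ be a Kružkov solution to (2.1) with $\operatorname{spt}\rho(0)$ compact. Then $\Psi_t(\operatorname{spt}\rho(0))$ is contained in $\operatorname{spt}\rho(t)$ and meets each of its connected components. In particular, the number of components of the support never increases.*

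Theorem 2.4 follows from three lemmas. For each domain $D$, fix a linear extension operator $\mathcal E\colon\mathbf C^\infty(D)\to\mathbf C_c^\infty(\mathbb R^N)$ that is bounded in every $\mathbf C^k$ norm and produces supports in a fixed compact set [20].

The first lemma realizes a deformation by a gradient field. It adapts Moser's argument [18] to a moving vacuum boundary.

**Lemma 2.8.** *Let (v) and (W) hold, and let $\bar\rho(t)=(\Phi_t)_\#\sigma_t$, $t\in[t_0,t_1]$, be a deformation with reference domain $D$. Then $\bar\rho$ is a shock free solution to (2.1) with*

$$
w=W+\nabla\varphi,\qquad\varphi(t)=(\mathcal Eu_t)\circ\Phi_t^{-1}.
$$

*Here $u_t\in\mathbf C^\infty(D)$ is a continuous function of the restrictions to $D$ of $(\Phi_t,\sigma_t,\partial_t\Phi_t,\partial_t\sigma_t)$, all in the $\mathbf C^\infty$ topology.*

The second lemma replaces the gradient field by a distribution of individuals. It is a version with positivity constraints of the solvability of convolution equations, for which see [12].

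**Lemma 2.9.** *Let (V) hold and let $B$ be a ball centered at $0$. There are a ball $K$ centered at $0$, an integer $k$ and $\kappa>0$ with the following property. Every $\varphi\in\mathbf C^\infty(B)$ with $\|\varphi\|_{\mathbf C^k(B)}\le\kappa$ is a limit in $\mathbf C^\infty(B)$ of functions $U*\mu+c$, where $c\in\mathbb R$ and $\mu$ is a smooth probability density supported in $K$.*

The third lemma replaces the distribution by one individual. Given a regular profile $\rho_*$ with support $D$, let $z[w]=(X,r)$ be the solution to (2.2) for $a\in D$, and set

$$
\mathcal Z=\mathbf C^0\big([t_0,t_1];\mathbf C^\infty(D;\mathbb R^{N+1})\big).
$$

**Lemma 2.10.** *Let (v), (W) and (V) hold, and let $B,K,k,\kappa$ be as in Lemma 2.9. Let $\varphi\in\mathbf C^0([t_0,t_1];\mathbf C^\infty(\mathbb R^N))$ have compact support and satisfy $\|\varphi(t)\|_{\mathbf C^k(B)}\le\alpha\kappa$ for all $t$. Set $\bar z=(\bar X,\bar r)=z[W+\nabla\varphi]$, and assume that $\bar X$ takes values in the interior of $B$.*

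*Then every neighborhood of $\bar z$ in $\mathcal Z$ contains $z[W+\alpha V(\cdot-p)]$ for some continuous path $p\colon[t_0,t_1]\to K+B(0,1)$ with $p(t_0)=p(t_1)=0$.*

Note that these characteristics are $\mathbf C^\infty$ in $a$, although $V$ is not smooth.

## 3 Applications

Throughout, $v$ satisfies (v) and $\rho_0$ is a regular profile of mass $M$. By Corollary 2.6, the kernels $\pm e^{-C|x|}x$ with $C>0$ satisfy (V).

### 3.1 The Pied Piper

Take $W=0$ and the attraction $V(x)=-e^{-|x|}x$, as in [7]. Theorem 2.3 gives the following.

**Proposition 3.1.** *For every $\alpha>0$ and $b\in\mathbb R^N$, and for all large $T$, there is a path such that $\rho(T,x)=\rho_0(x-b)$.*

Thus an arbitrarily weak piper can empty a bounded city and deliver the rats elsewhere, with exactly their original distribution. The Gaussian kernel of the numerical example in [8] behaves differently: by Theorem 2.5, a generic target cannot be reached with it without creating shocks.

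### 3.2 Shepherd Dogs

Take the dispersive drift $W(x)=\beta x/(1+|x|^2)$ of [8] and the repulsion $V(x)=e^{-|x|}x$. Apply Theorem 2.4 to the constant deformation with $T=1$, and repeat the path periodically.

**Proposition 3.2.** *There is $\alpha_0$ such that, for all $\alpha\ge\alpha_0$ and $\varepsilon>0$, one dog can keep the flock within distance $\varepsilon$ of $\operatorname{spt}\rho_0$ for all $t\ge0$, with $\rho(n)=\rho_0$ for every $n\in\mathbb N$.*

The required strength does not depend on $\varepsilon$.

### 3.3 Predator and Preys

In the predator model of [8], the drift $W$ is constant and $V(x)=e^{-C|x|}x$.

**Proposition 3.3.** *No predator can disconnect the support of the preys. On the other hand, let $B_1,B_2$ be disjoint balls, each of volume greater than $M/(2R)$, and let $T,\varepsilon>0$. If $\alpha$ is large, the predator can bring a mass at least $M/2-\varepsilon$ into each ball at time $T$.*

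The first assertion is Theorem 2.7, and it holds for all bounded initial densities with compact connected support. For the second, translate and dilate $\operatorname{spt}\rho_0$ until its interior contains both balls. Take as target a small multiple of a defining function of this domain, plus two smooth bumps of equal mass supported in $B_1$ and $B_2$. Then apply Theorem 2.3.

In particular, in the exact solution, the two groups seen in the numerical integration of [8] remain joined by a bridge of positive density.

## 4 Technical Details

We extend $g$ to a function in $\mathbf C_c^\infty(\mathbb R)$, and begin with two facts about characteristics.

**Lemma 4.1.** *Let $w\in\mathbf L^\infty(]t_0,t_1[;\mathbf W^{2,\infty})$, and let $\rho_*$ be a regular profile with support $D$.*

*(a) Let $\rho$ be a shock free solution to (2.1) with $\rho(t_0)=\rho_*$. Then the solution to (2.2) satisfies $r=\rho(t,X)$ and $X(t,D)=\operatorname{spt}\rho(t)$. The map $(t,a)\mapsto(t,X(t,a))$ is a bi-Lipschitz homeomorphism of $[t_0,t_1]\times\mathbb R^N$. Its constants depend only on $v$ and on bounds for $t_1-t_0$, the norm of $w$ and $\operatorname{Lip}\rho$.*

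*(b) Conversely, assume that $z[w]\in\mathcal Z$ and that each $X(t,\cdot)$ is an embedding of $D$. Set $\rho(t,X)=r$ on $X(t,D)$ and $\rho=0$ elsewhere. Then $\rho$ is a shock free solution, and each $\rho(t)$ is a regular profile.*

**Proof.** The right hand side of (2.2) is Lipschitz in $(X,r)$, so solutions are unique. They satisfy

$$
r(t,a)=\rho_*(a)\exp\Big(-\int_{t_0}^tv(r)\operatorname{div}w(s,X)\,ds\Big), \tag{4.1}
$$

and $r<R$ because $g(R)=0$.

(a) Let $X$ be the flow of the Lipschitz field $g'(\rho)w$. It has the stated bi-Lipschitz bounds. By the chain rule, $r=\rho(t,X)$ satisfies the second equation in (2.2) for almost every $a$, hence by continuity for every $a$. The claim on the support follows from (4.1).

(b) The map $(t,a)\mapsto(t,X)$ is bi-Lipschitz on $[t_0,t_1]\times D$. Thus $\rho$ is continuous, and it is locally Lipschitz with bounded gradient where it is positive. Hence it is Lipschitz. The chain rule gives (2.1) almost everywhere, and (4.1) shows that $\rho(t)$ is a defining function. $\square$

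**Lemma 4.2.** *Assume that, for every $k$, the fields $w$ and $w_n$ are bounded in $\mathbf L^\infty(]t_0,t_1[;\mathbf W^{k,\infty})$ uniformly in $n$. Assume also that*

$$
\int_{t_0}^tw_n(s,x)\,ds\to\int_{t_0}^tw(s,x)\,ds\qquad\text{for all }t,x.
$$

*Then $z[w_n]\to z[w]$ in $\mathcal Z$.*

**Proof.** Differentiate (2.2) in $a$ and use Grönwall's Lemma. Each derivative in $a$ of $z[w_n]$ is bounded and Lipschitz in time, uniformly in $n$. So the sequence is relatively compact in $\mathcal Z$.

By the uniform bounds, the time integrals of $\operatorname{div}w_n$ also converge. Approximate a limit trajectory uniformly by step functions of time. We can then pass to the limit in the integral form of (2.2), so every limit point equals $z[w]$. $\square$

We use the following theorem of Baouendi and Goulaouic [3]. Let $d$ be a defining function of a domain $D$, and let $Q$ be a smooth, symmetric, positive definite matrix field on $D$. For every integer $k\ge0$, the operator $u\mapsto-\operatorname{div}(d\,Q\nabla u)+d\,u$ is an isomorphism from

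$$
\mathcal D^k=\{u\in\mathbf H^{k+1}(D):d\,u\in\mathbf H^{k+2}(D)\}
$$

onto $\mathbf H^k(D)$. No boundary condition is imposed.

**Proof of Lemma 2.8.** Let $k\ge1$ and $\mathcal L_Qu=-\operatorname{div}(d\,Q\nabla u)$. Multiplication by $d$ is compact from $\mathcal D^k$ to $\mathbf H^k$, so $\mathcal L_Q$ is Fredholm of index $0$. Since $d=0$ on $\partial D$, integration by parts shows that its kernel consists of the constants and that its range consists of functions with zero mean. Hence $\mathcal L_Q$ is an isomorphism between the subspaces of functions with zero mean.

The map $Q\mapsto\mathcal L_Q$ is continuous from $\mathbf C^\infty$ to the bounded operators from $\mathcal D^k$ to $\mathbf H^k$. Therefore $(Q,h)\mapsto\mathcal L_Q^{-1}h$ is continuous in the $\mathbf C^\infty$ topology.

Set $J=\det\nabla\Phi$, $A=(\nabla\Phi)^{-1}$ and $u=\varphi\circ\Phi$. The Piola identity reads $J\,(\operatorname{div}F)\circ\Phi=\operatorname{div}(JA\,F\circ\Phi)$. Together with $J\,\bar\rho\circ\Phi=\sigma$, it gives

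$$
J\,(\partial_t\bar\rho)\circ\Phi=\partial_t\sigma-\operatorname{div}(\sigma A\,\partial_t\Phi).
$$

Thus $\bar\rho$ solves (2.1) in the interior of its support, with $w=W+\nabla\varphi$, exactly when

$$
-\operatorname{div}\big(\sigma\,v(\sigma/J)\,AA^{T}\nabla u\big)=\partial_t\sigma+\operatorname{div}\Big(\sigma A\big[v(\sigma/J)\,W\circ\Phi-\partial_t\Phi\big]\Big). \tag{4.2}
$$

The left hand side is $\mathcal L_Qu$ with $Q=(\sigma/d)\,v(\sigma/J)\,AA^T$. This matrix is positive definite because $\sigma/J<R$, and it depends continuously on $(\Phi,\sigma)$. The right hand side has zero mean, because $\int\sigma$ is constant and $\sigma$ vanishes on $\partial D$.

Let $u_t$ be the solution to (4.2) with zero mean. The function $\bar\rho$ is Lipschitz and now solves (2.1) almost everywhere. $\square$

**Proof of Lemma 2.9.** Set $k=m+N$, and write $\|\cdot\|_{-k}$ for the norm of $\mathbf H^{-k}(\mathbb R^N)$. For a distribution $S$ supported in $B$, set $F=S*U(-\,\cdot)$. By (V.1), $F$ is smooth outside $B$ and decays rapidly.

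**1. Two estimates.** There is a constant $C$ such that every $S\in\mathbf H^{-k}$ supported in $B$ satisfies

$$
\|S\|_{-k}^2\le C\int_{|\xi|\ge L}|\hat S(\xi)|^2(1+|\xi|^2)^{-k}\,d\xi .
$$

Otherwise, take a sequence $S_n$ of norm one along which the integral tends to $0$. The entire functions $\hat S_n$ are locally bounded, so a subsequence converges locally uniformly. The limit is entire, vanishes for real $|\xi|\ge L$, and does not vanish identically on $|\xi|\le L$. This is impossible.

Suppose that $F$ is a finite measure, with total variation $\|F\|$. By (V.2), $|\hat S(\xi)|\le|\xi|^m\|F\|$ for $|\xi|\ge L$. Hence $S\in\mathbf H^{-k}$ and

$$
\|S\|_{-k}\le C_1\|F\|, \tag{4.3}
$$

where $C_1$ depends only on $B$ and $U$.

For $y$ far from $B$, we have $|F(y)|\le C\|S\|_{-k}\,\|U(\cdot-y)\|_{\mathbf C^k(B+B(0,1))}$. By (V.1), we can choose a ball $K$, independent of $S$ and containing $B$ in its interior, such that

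$$
\int_{\mathbb R^N\setminus K}|F|\le\frac{1}{4C_1}\|S\|_{-k}. \tag{4.4}
$$

**2. Separation.** The functions $U*\mu+c$ in the statement form a convex subset of $\mathbf C^\infty(B)$. Let $\varphi$ lie outside its closure. By the Hahn–Banach Theorem, there are a distribution $S\ne0$ supported in $B$ and a number $\lambda$ such that

$$
\langle S,U*\mu+c\rangle\le\lambda<\langle S,\mathcal E\varphi\rangle\qquad\text{for all }\mu,c.
$$

Therefore $\langle S,1\rangle=0$, and $F\le\lambda$ in the interior of $K$. It follows that $F$ is a finite measure with $\int F=0$. By (4.3) and (4.4),

$$
\|S\|_{-k}\le2C_1\|F^+\|\le2C_1|K|\,\lambda^++\tfrac12\|S\|_{-k}.
$$

So $\lambda>0$ and $\|S\|_{-k}\le4C_1|K|\lambda$. Finally,

$$
\lambda<\|S\|_{-k}\,\|\mathcal E\varphi\|_{\mathbf H^k}\le C_2\,\lambda\,\|\varphi\|_{\mathbf C^k(B)},
$$

with $C_2$ independent of $S$ and $\varphi$. The lemma holds with $\kappa=1/C_2$. $\square$

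**Proof of Lemma 2.10.** Fix a complete metric $d_{\mathcal Z}$ on $\mathcal Z$ and a number $\varepsilon\in\,]0,1[$. Let $\eta_\ell$ be a standard mollifier supported in $B(0,\ell)$.

**1. From the potential to a distribution.** Apply Lemma 2.9 to $\varphi(t)/\alpha$ at finitely many times, and use the uniform continuity of $\varphi$ in time. We obtain smooth probability densities $\mu^n_t$, supported in $K$ and piecewise constant in $t$, such that $\alpha V*\mu^n_t\to\nabla\varphi(t)$ in $\mathbf C^\infty(B)$, uniformly in $t$.

Let $\zeta$ be a smooth cutoff, supported in the interior of $B$ and equal to $1$ near the range of $\bar X$. By Lemma 4.2,

$$
z[W+\zeta\,\alpha V*\mu^n]\to z[W+\zeta\nabla\varphi]=\bar z .
$$

For large $n$, the trajectories remain in the interior of $\{\zeta=1\}$, so the cutoff can be removed. Thus there is $\mu$ with $d_{\mathcal Z}(z[W+\alpha V*\mu],\bar z)\le\varepsilon/4$.

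**2. Refinement.** Let $\pi$ be a continuous path. Let $\nu_t$ be smooth probability densities, piecewise constant in $t$ and supported in a ball $K'$ centered at $0$. We claim that for every $\delta>0$ there are $\ell\in\,]0,\delta]$ and a smooth path $q$ in $K'$, vanishing at $t_0$ and $t_1$, such that

$$
d_{\mathcal Z}\Big(z\big[W+\alpha(V*\eta_\ell)(\cdot-\pi-q)\big],\ z\big[W+\alpha(V*\nu)(\cdot-\pi)\big]\Big)\le\delta. \tag{4.5}
$$

First, $V*\nu*\eta_\ell\to V*\nu$ uniformly with all derivatives as $\ell\to0$. By Lemma 4.2, we can fix $\ell\le\delta$ so that replacing $V*\nu$ by $V*\nu*\eta_\ell$ costs at most $\delta/2$.

Next, choose smooth paths $q_n$ in $K'$, vanishing at the endpoints, such that for every continuous $h$ and every $t$

$$
\int_{t_0}^th(s,q_n(s))\,ds\to\int_{t_0}^t\!\int h(s,y)\,\nu_s(y)\,dy\,ds.
$$

To construct them, divide time into short intervals and approximate $\nu_s$ on each one by an atomic probability measure. Let $q_n$ stay at each atom for a time proportional to its weight, and join these positions smoothly within $K'$ during a vanishing fraction of the time.

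Since $\ell$ is fixed, all derivatives of $V*\eta_\ell$ are bounded. Lemma 4.2 therefore gives

$$
z\big[W+\alpha(V*\eta_\ell)(\cdot-\pi-q_n)\big]\to z\big[W+\alpha(V*\eta_\ell*\nu)(\cdot-\pi)\big],
$$

which proves (4.5).

**3. Iteration.** Apply (4.5) with $\pi=0$, $\nu=\mu$, $K'=K$ and $\delta=\varepsilon/4$. Call the result $(\ell_1,p_1)$. Given $(\ell_j,p_j)$, apply (4.5) with

$$
\pi=p_j,\qquad\nu=\eta_{\ell_j},\qquad K'=B(0,\ell_j),\qquad\delta=2^{-j-2}\varepsilon,
$$

and set $\ell_{j+1}=\ell$, $p_{j+1}=p_j+q$.

Since $|p_{j+1}-p_j|\le\ell_j$ and $\sum_j\ell_j<1$, the paths $p_j$ converge uniformly. The limit $p$ is continuous, takes values in $K+B(0,1)$ and vanishes at both endpoints. The sequence

$$
z_j=z\big[W+\alpha(V*\eta_{\ell_j})(\cdot-p_j)\big]
$$

is Cauchy in $\mathcal Z$, and its limit $z$ satisfies $d_{\mathcal Z}(z,\bar z)<\varepsilon$.

Because $V\in\mathbf W^{2,\infty}$, the fields $(V*\eta_{\ell_j})(\cdot-p_j)$ converge to $V(\cdot-p)$ uniformly with their first space derivatives. Passing to the limit in (2.2) gives $z=z[W+\alpha V(\cdot-p)]$. $\square$

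**Proof of Theorem 2.4.** We may assume $\varepsilon<1$. Let $D=\operatorname{spt}\rho^1$. Choose a ball $B$ centered at $0$ whose interior contains all points within distance $1$ of the supports of the $\rho^s$. Take $K,k,\kappa$ from Lemma 2.9.

**1. Choice of the strength and of the times.** For $T_1\in[T/2,T]$, apply Lemma 2.8 to $t\mapsto\rho^{t/T_1}$. By continuity and compactness, the resulting potentials are bounded in $\mathbf C^k(B)$ by a constant $C_0$ independent of $T_1$. Let $\varphi_*$ be the potential of the constant deformation $(\Phi,\sigma)=(\mathrm{id},\rho^1)$. Set

$$
\alpha_0=\big(C_0+\|\varphi_*\|_{\mathbf C^k(B)}+1\big)/\kappa,
$$

and fix $\alpha\ge\alpha_0$. Choose $T_1<T$ so close to $T$ that

$$
\mathbf d\big(\rho^{\min\{t/T_1,1\}},\rho^{t/T}\big)\le\varepsilon/2\qquad\text{for all }t\in[0,T]. \tag{4.6}
$$

Set $T_0=0$ and $T_{n+1}=(T_n+T)/2$ for $n\ge1$.

**2. Errors that can be cancelled during $[T_n,T_{n+1}]$.** Let $\mathcal Y$ be the affine space of pairs $y=(Y,\sigma)\in\mathbf C^\infty(D;\mathbb R^N\times\mathbb R)$ with $\sigma=0$ on $\partial D$ and $\int\sigma=\int\rho^1$. Let $y_*=(\mathrm{id},\rho^1)$. For $n\ge1$ and $t\in[T_n,T_{n+1}]$, define

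$$
\theta=\frac{T_{n+1}-t}{T_{n+1}-T_n},\qquad\Phi_t=\mathrm{id}+\theta\,\mathcal E(Y-\mathrm{id}),\qquad\sigma_t=\rho^1+\theta\,(\sigma-\rho^1).
$$

For $y$ near $y_*$, the family $\bar\rho(t)=(\Phi_t)_\#\sigma_t$ is a deformation from $Y_\#\sigma$ to $\rho^1$.

Keep $n$ fixed and let $y\to y_*$. Then $(\Phi_t,\sigma_t,\partial_t\Phi_t,\partial_t\sigma_t)\to(\mathrm{id},\rho^1,0,0)$ in $\mathbf C^\infty$, uniformly in $t$. By Lemma 2.8, the corresponding potentials $\varphi(t)$ converge to $\varphi_*$. Hence $y_*$ has a neighborhood $\mathcal N_n$ in $\mathcal Y$ on which

$$
\|\varphi(t)\|_{\mathbf C^k(B)}\le\alpha\kappa,\qquad\mathbf d(\bar\rho(t),\rho^1)\le2^{-n-1}\varepsilon,\qquad\operatorname{Lip}\bar\rho(t)\le\operatorname{Lip}\rho^1+1. \tag{4.7}
$$

All the neighborhoods $\mathcal N_n$ are fixed before the path is chosen.

**3. Induction.** We construct $p$ and $\rho$ on the successive intervals $[T_n,T_{n+1}]$, starting from $\rho(0)=\rho^0$. We arrange that $\rho(T_n)=Y_\#\sigma$ with $(Y,\sigma)\in\mathcal N_n$ for every $n\ge1$.

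On the $n$-th interval we have a deformation $\bar\rho$ from $\rho(T_n)$ to $\rho^1$. For $n=0$ it is $\rho^{t/T_1}$, and for $n\ge1$ it comes from Step 2. Its potential is bounded by $\alpha\kappa$ in $\mathbf C^k(B)$, and its support stays in the interior of $B$.

Let $\bar z=(\bar X,\bar r)$ be its characteristics. They are smooth in $a$. By Lemma 4.1(a), $\bar X(t,\cdot)$ is a diffeomorphism from $\operatorname{spt}\rho(T_n)$ onto $\operatorname{spt}\bar\rho(t)$, and $\bar r=\bar\rho(t,\bar X)$.

Lemma 2.10 provides a continuous path on $[T_n,T_{n+1}]$ whose characteristics $z=(X,r)$ are as close to $\bar z$ in $\mathcal Z$ as we wish. If they are close enough, each $X(t,\cdot)$ is an embedding. Lemma 4.1(b) then gives a shock free solution $\rho$ to (1.1) on this interval, and we can require

$$
\mathbf d(\rho(t),\bar\rho(t))\le2^{-n-1}\varepsilon,\qquad\operatorname{Lip}\rho(t)\le\operatorname{Lip}\bar\rho(t)+1. \tag{4.8}
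$$

Evaluate all the maps at time $T_{n+1}$, and define on $D$

$$
Y'=X\circ\bar X^{-1},\qquad\sigma'=(r\circ\bar X^{-1})\det\nabla Y'.
$$

Then $\rho(T_{n+1})=Y'_\#\sigma'$, and $(Y',\sigma')\in\mathcal Y$ by conservation of mass. This pair depends continuously on $z$ and equals $y_*$ when $z=\bar z$. So it belongs to $\mathcal N_{n+1}$ if $z$ is close enough to $\bar z$. This completes the induction.

**4. Conclusion.** The pieces of $p$ take values in $K+B(0,1)$ and vanish at every $T_n$. They form a bounded continuous path on $[0,T[$, and we set $p(T)=0$.

By (4.7) and (4.8), the functions $\rho(t)$ are uniformly Lipschitz in space. By the equation, $\rho$ is also Lipschitz in time. For $n\ge1$ and $t\in[T_n,T_{n+1}]$, we have $\mathbf d(\rho(t),\rho^1)\le2^{-n}\varepsilon$. Hence $\rho$ extends to a shock free solution on $[0,T]$ with $\rho(T)=\rho^1$. The tracking estimate follows from (4.6)–(4.8). $\square$

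**Proof of Theorem 2.3.** Let $D_i=\operatorname{spt}\rho_i$.

Assume (1), and let $\Theta_s$ be an isotopy with $\Theta_1(D_0)=D_1$. On $D_0$, set

$$
\sigma_s=(1-s)\rho_0+s\,(\rho_1\circ\Theta_1)\det\nabla\Theta_1,\qquad\Phi_s=\big(1+\lambda s(1-s)\big)\Theta_s .
$$

The functions $\sigma_s$ are defining functions with constant integral. For $s$ near $0$ or $1$, we have $\sigma_s/\det\nabla\Phi_s<R$ for all $\lambda\ge0$. For the other values of $s$, the same holds when $\lambda$ is large. So $(\Phi_s)_\#\sigma_s$ is a deformation from $\rho_0$ to $\rho_1$, and Theorem 2.4 gives (3). Clearly (3) implies (2).

Assume (2). Mass is conserved. By Lemma 4.1(a) and (4.1), the characteristics starting outside the interior of $D_0$ carry $r=0$ and move with velocity $v(0)w$. So the flow of $v(0)w$ at time $T$ maps $D_0$ onto $D_1$.

Mollify $w$ in time and space. The flows converge in $\mathbf C^1_{\rm loc}$, so $D_0$ is isotopic to a domain whose boundary is $\mathbf C^1$ close to $\partial D_1$. That boundary is a smooth normal graph over $\partial D_1$, and sliding along the normals completes the isotopy. This proves (1).

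Finally, let $W=0$. If $(\rho,p)$ solves (1.1) on $[0,1]$ with strength $\alpha T$, then $(\rho(t/T),p(t/T))$ solves it on $[0,T]$ with strength $\alpha$. The last assertion therefore follows from (3). $\square$

**Proof of Theorem 2.5.** Consider a shock free solution leading from $\rho_0$ to an element of $\mathcal P$. Suppose that $V$ is smooth, or that the closure of $\Gamma$ does not contain $\operatorname{spt}\rho_0$. Then there are $n\in\mathbb N$ and a ball $B(a,2/n)\subset\operatorname{spt}\rho_0$ such that $T,\alpha,\operatorname{Lip}\rho\le n$, and such that either $V$ is smooth or this ball misses $\Gamma$.

By Lemma 4.1(a), the maps $X(t,\cdot)$ are bi-Lipschitz with a constant $L_n$. If the ball misses $\Gamma$, then $|X(t,a')-p(t)|\ge1/(nL_n)$ for all $t$ and all $a'\in B(a,1/n)$. In both cases, the characteristics from $B(a,1/n)$ only see a region where all derivatives of $w$ are bounded in terms of $n$.

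Differentiating (2.2), we bound every derivative of $(X,r)(T,\cdot)$ on $B(a,1/n)$. The inverse function theorem then gives a ball $B'$ in the interior of $D$, with rational center and radius, such that

$$
\|\rho(T)\|_{\mathbf C^k(B')}\le C_{n,k}\qquad\text{for all }k. \tag{4.9}
$$

The constants $C_{n,k}$ depend only on $n,k,v,W,V$ and $\rho_0$.

The elements of $\mathcal P$ satisfying (4.9) form a closed set $\mathcal F_{n,B'}$. This set has empty interior. Indeed, take a nonzero $\zeta\in\mathbf C_c^\infty$ supported in $B'$, and any $k\ge1$. The perturbations

$$
\lambda^{-k-1/2}\,\partial_1\big(\zeta(x)\sin\lambda x_1\big)
$$

have zero mean, and as $\lambda\to\infty$ they tend to $0$ in $\mathbf C^{k-1}$ and are unbounded in $\mathbf C^k$.

The set $\mathcal P$ is open in a closed affine subspace of $\mathbf C^\infty(D)$, so it is a Baire space. Let $\mathcal G$ be the complement of the union of the countably many sets $\mathcal F_{n,B'}$.

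If $p$ has finite length, so does $t\mapsto X(t,\cdot)^{-1}(p(t))$, by Lemma 4.1(a). Its range $\Gamma$ is then contained in a Lipschitz curve, which is nowhere dense when $N\ge2$. $\square$

**Proof of Corollary 2.6.** We have $V=\nabla U$ with $U(x)=u(|x|)$ and $u(s)=-\int_s^\infty\tau\psi(\tau)\,d\tau$. Here $u'(0)=0$, and $u^{(j)}(0)=(j-1)\psi^{(j-2)}(0)$ for $j\ge2$. Taylor's formula at the origin gives (V.1). It also shows that $U$ is smooth if all odd derivatives of $\psi$ vanish at $0$. So (2) implies (3). By Theorem 2.5, (1) implies (2).

Assume (3), and let $j\ge3$ be the least odd integer with $u^{(j)}(0)\ne0$. Near the origin,

$$
U(x)=P(|x|^2)+c\,|x|^j+|x|^{j+2}h(|x|),
$$

with $P$ a polynomial, $c\ne0$ and $h$ smooth. Hence $U-c\,\zeta|x|^j\in\mathbf W^{N+j+1,1}(\mathbb R^N)$, where $\zeta$ is a cutoff equal to $1$ near $0$.

Since $j$ is odd, the Fourier transform of $|x|^j$ is a nonzero multiple of $|\xi|^{-N-j}$ outside the origin. That of $(1-\zeta)|x|^j$ decays rapidly at infinity. Therefore

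$$
\hat U(\xi)=c'|\xi|^{-N-j}+O(|\xi|^{-N-j-1}),\qquad c'\ne0 .
$$

So (V.2) holds with $m=N+j+1$, and Theorem 2.3 gives (1). $\square$

**Proof of Theorem 2.7.** Set $b=v(0)w$ and $S_t=\Psi_t^{-1}(\operatorname{spt}\rho(t))$.

**1. The sets $S_t$ increase.** Combining the entropy inequality with the equation gives, for $k\in\,]0,R]$,

$$
\partial_t(k-\rho)^++\operatorname{div}\big(\mathbf 1_{\{\rho<k\}}(g(k)-g(\rho))\,w\big)\le\tfrac12\big(1+\operatorname{sgn}(k-\rho)\big)\,g(k)\operatorname{div}w .
$$

Let $\vartheta_0\ge0$ be Lipschitz with compact support. Test this inequality between two times $s<t$ with $\vartheta(\tau)=\vartheta_0\circ\Psi_\tau^{-1}$, which satisfies $\partial_\tau\vartheta+b\cdot\nabla\vartheta=0$. Divide by $k$ and let $k\to0$. The three coefficients converge boundedly to $\chi$, $\chi b$ and $\chi\operatorname{div}b$, where $\chi=\mathbf 1_{\{\rho=0\}}$. Thus $I(\tau)=\int\chi\,\vartheta\,dx$ satisfies

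$$
I(t)\le I(s)+\|\operatorname{div}b\|_{\mathbf L^\infty}\int_s^tI(\tau)\,d\tau .
$$

By Grönwall's Lemma, $I(t)\le C\,I(s)$. By approximation, this remains true when $\vartheta_0$ is the indicator function of a bounded measurable set.

Take bounded subsets of $\Psi_s^{-1}(\{\rho(s)>0\})$. For them $I(s)=0$, so $I(t)=0$. Since $\Psi_s$ and $\Psi_t$ are bi-Lipschitz, we conclude that $S_s\subseteq S_t$.

**2. They increase with finite speed.** Let $c=\|v\|_{\mathbf L^\infty}\|w\|_{\mathbf L^\infty}$. Test (2.1) with

$$
\min\big\{1,\ \big(\operatorname{dist}(x,\operatorname{spt}\rho(s))-c(\tau-s)\big)^+\big\}.
$$

This gives $\operatorname{spt}\rho(t)\subseteq\operatorname{spt}\rho(s)+B(0,c(t-s))$. The map $\Psi^{-1}$ is Lipschitz in $(t,x)$, so there is a constant $C$ such that

$$
S_s\subseteq S_t\subseteq S_s+B\big(0,C(t-s)\big)\qquad\text{for }0\le s\le t\le T. \tag{4.10}
$$

**3. No new component appears.** Suppose that a connected component of the compact set $S_t$ misses $S_0$. Then $S_t=E\cup E'$, with $E$ and $E'$ disjoint and compact, $S_0\subseteq E$ and $E'\ne\emptyset$.

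Divide $[0,t]$ into steps of length less than $\operatorname{dist}(E,E')/C$. By (4.10), the inclusion $S_s\subseteq E$ passes from each step to the next. Hence $S_t\subseteq E$, a contradiction.

The same argument applies from any initial time, so the number of components is nonincreasing. $\square$
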